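\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}

\title{Spin Effects to All Orders in\\ Third Post-Minkowskian Conservative Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a closed formula for the conservative scattering of two compact bodies at third Post-Minkowskian (3PM) order. It holds to all orders in both spins, for arbitrary orientations and spin-induced multipoles, and it is exact in the velocity. It covers the terms proportional to $G^3m_1^2m_2^2$, the only ones at this order that are not fixed by test-body motion. The input consists of tree-level three-point and Compton amplitudes. The result follows from residues and elementary one-dimensional integrals, with no tensor or integration-by-parts reduction. The known spinless result enters once, to fix a spin-independent function, and the formula then reproduces the known spin-orbit result. For two Kerr black holes with spins along the collision axis we obtain the $a_1^4a_2^4$ term explicitly, three orders in spin beyond existing results in this sector.
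\end{abstract}

\section{Introduction}

Gravitational-wave measurements of spins and multipole moments rely on an accurate description of rotating bodies in a binary. In the Post-Minkowskian (PM) expansion, Liu, Porto and Yang \cite{LPY} solved the conservative scattering problem to ${\cal O}(G^2)$ and quadratic order in the spins, including finite-size effects (see also \cite{KL}). The 2PM dynamics has since been extended to all orders in spin, e.g.~\cite{AHH,BCJP}. This is possible because the one-loop problem reduces to a contour integral of tree amplitudes \cite{CG,GOV}.

At 3PM the calculations have proceeded one order in spin at a time. After the spinless result \cite{Bern,KLP} came the quadratic \cite{JM} and quartic \cite{Akpinar,HJMP} orders. Bjerrum-Bohr, Chen, Papadimos and Zhang \cite{BCPZ} recently resummed the probe and radiation-reaction sectors for Kerr black holes. In the conservative first self-force (1SF) sector they reached fifth order in the total spin, for aligned spins and at most two powers of the lighter body's spin. At 4PM the results stop at quadratic order \cite{GMS,AH}. Each further power of spin raises the tensor rank of the integrals that must be reduced.

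In this paper we perform the two-loop integration of the conservative 1SF sector for an arbitrary numerator. The result, equation \eqref{master}, is a two-loop counterpart of the one-loop contour formula. We take the use of $t$-channel cuts from Cachazo and Guevara \cite{CG}, the three-graviton cut from \cite{Bern,HEFT}, and the prescription for worldline propagators from Kim, Kim, Kim and Lee \cite{Magnus}. What is new is the evaluation of the cut.

In \S\ref{sec:setup} we set up the cut and list its singular limits. In \S\ref{sec:master} we state and derive the formula. In \S\ref{sec:kerr} we apply it to Kerr black holes, and \S\ref{sec:disc} contains a discussion. Intermediate expressions and the integrals are collected in two appendices.

\medskip\noindent\emph{Conventions}: The metric is mostly minus and $D=4-2\epsilon$. The bodies have masses $m_i$, velocities $u_i$ and spins $m_ia_i$, in the covariant spin condition. We write
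\[
\gamma=u_1\cdot u_2=\cosh\eta,\qquad p=\sinh\eta,\qquad z=e^\eta,\qquad C=2\gamma^2-1 .
\]
The symbol $\CT$ denotes the constant term of a Laurent expansion. ``Conservative'' refers to the potential region.

\section{Spinning bodies at 3PM order}\label{sec:setup}

\subsection{Worldline effective theory}

Each body is described by a local worldline action with arbitrary spin-induced multipoles and arbitrary operators nonlinear in the curvature. We compute the generator $N$ of the scattering map, $O_{\rm out}=e^{\{N,\cdot\}}O_{\rm in}$, from which the impulse and spin kick follow \cite{Magnus,GS}. For aligned spins the deflection angle is $-\partial N/\partial L$. At ${\cal O}(G^3)$ and fixed $a_i$, the terms $m_1^3m_2$ and $m_1m_2^3$ are test-body problems. From now on $N$ denotes the remaining $m_1^2m_2^2$ term.

$N$ is a sum of worldline tree diagrams with the causal weights of the Magnus expansion \cite{Magnus}. Diagrams that survive in the potential region have at most one propagator on each worldline. A single propagator is a principal value. Two propagators carry weight $1/3$ for each ordering that follows the chain and $1/6$ for each of the other two. In terms of the longitudinal momenta defined below, this means
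\begin{equation}\label{magnus}
\frac{1}{\ell_1^\parallel\ell_3^\parallel}\;\to\;{\rm PV}\frac1{\ell_1^\parallel}\,{\rm PV}\frac1{\ell_3^\parallel}+\frac{\pi^2}{3}\,\delta(\ell_1^\parallel)\,\delta(\ell_3^\parallel),
\end{equation}
with higher poles obtained by differentiation.

\subsection{The three-graviton cut}

At each order in spin, the long-range part of $N$ comes from a polynomial in the momentum transfer $q$ times $\log(-q^2)$. It is therefore fixed by the $t$-channel discontinuity.

Two-graviton cuts do not contribute. They contain a three-dimensional one-loop subintegral, which is finite and proportional to $(-q^2)^{-1/2-\epsilon}$ in the potential region. The two mirror cuts add up to its real part, which is ${\cal O}(\epsilon)$ for $q^2>0$. What remains is the three-graviton cut \cite{Bern,HEFT},
\begin{equation}
\cC=\sum_{\rm helicities}\cA_3^{(1)}(\ell_1)\,\cA_4^{(2)}(\ell_1,\ell_2)\,\cA_4^{(1)}(\ell_2,\ell_3)\,\cA_3^{(2)}(\ell_3),
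\end{equation}
with $\ell_1+\ell_2+\ell_3=q$ and $u_1\cdot\ell_1=u_2\cdot\ell_3=0$. Superscripts label the body, and $\cA_3=\sqrt{8\pi G}\,m\,(\varepsilon\cdot u)^2$ in the absence of spin. The Compton amplitude $\cA_4^{(2)}$ has poles in $\omega_1=u_2\cdot\ell_1$ and $(\ell_1+\ell_2)^2$. Likewise $\cA_4^{(1)}$ has poles in $\omega_3=u_1\cdot\ell_3$ and $(\ell_2+\ell_3)^2$.

In the plane transverse to $u_1$ and $u_2$, define $\ell^\pm=\frac12(-i\ell_b\pm\ell_L)$, where $\ell_b$ and $\ell_L$ are the components along the impact parameter and the orbital angular momentum. The remaining part of $\ell_1$ lies along the collision axis in the rest frame of body 1, and similarly for $\ell_3$ and body 2. We set $q^\pm=1$ and write
\begin{equation}
\ell_1^\pm=\pm Xe^{\mp\rho_1},\qquad \ell_1^\parallel=2iX,\qquad \ell_3^\pm=\pm Ye^{\mp\rho_3},\qquad \ell_3^\parallel=2iY .
\end{equation}
The dependence on $q$ is restored by $\ell^\pm\to q^\pm\ell^\pm$ and $\ell^\parallel\to\sqrt{q^+q^-}\,\ell^\parallel$. Introduce
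\begin{equation}
\alpha=\rho_1+\rho_3,\quad \beta=\rho_1-\rho_3,\quad A=\cosh\alpha-\gamma,\quad \Delta=\cosh\beta-\gamma,\quad s_i=\sinh\rho_i .
\end{equation}
The condition $\ell_2^2=0$ reads $1+2Xs_1+2Ys_3=2XY\Delta$. It is solved by
\begin{equation}\label{UV}
\Delta X=s_3+U,\qquad \Delta Y=s_1+V,\qquad UV=A/2,
\end{equation}
and then $(\ell_1+\ell_2)^2=8VX$ and $(\ell_2+\ell_3)^2=8UY$.

The real phase space is described by angles $\phi_i$ and energy fractions $0<x_i<1$:
\begin{equation}
t_i\equiv ie^{\rho_i}=\tan\frac{\phi_i}2,\qquad x_1=-2Xs_1,\qquad x_3=-2Ys_3,\qquad y_i\equiv\frac1{x_i}-1 .
\end{equation}
In these variables $\dd\rho_i=\dd\phi_i/\sin\phi_i$, $\ell_i^\parallel=x_i\sin\phi_i$, and the on-shell condition is
\begin{equation}
y_1y_3=c,\qquad c\equiv\frac{A}{2s_1s_3}=\frac{1+\cos\phi_1\cos\phi_3+\gamma\sin\phi_1\sin\phi_3}{2}.
\end{equation}
The measure is proportional to $XY\,\dd\rho_1\dd\rho_3\,\dd\log y_1$. We therefore define $F$ by
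\begin{equation}\label{defF}
\cC=32\pi^3G^3m_1^2m_2^2\,\frac{F}{p^4XY},
\end{equation}
and obtain
\begin{equation}\label{NI}
N=-\frac{G^3m_1^2m_2^2}{2p^5}\;I\,\Big|_{(q^+)^r(q^-)^s\,\to\, r!\,s!/b^{r+s+2}},\qquad
I=\frac1{\pi^2}\int\dd\rho_1\dd\rho_3\int_0^\infty\frac{\dd y_1}{y_1}\,F .
\end{equation}
The replacement is the Fourier transform to impact parameter space. To fix the constant, take $\cC=1$ near $\gamma=1$. The two-loop integral is then the transform of $(4\pi r)^{-3}$, so $N=1/(32\pi^3pb^2)$, while $I[XY]=-2$.

In $D$ dimensions the measure acquires a factor $(x_1x_3)^{-2\epsilon}$, and each $\phi_i$ runs over a sphere of dimension $1-2\epsilon$. The potential region is the expansion of the integrand in $\gamma-1$. In this expansion, dimensional regularization assigns finite-part values to the singularities at $c=0$.

\subsection{Soft and collinear limits}\label{sec:limits}

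We need four properties of $F$, all independent of the structure of the bodies.

\emph{(i) Polynomiality.} The numerator of $\cA_4^{(2)}$ contains four spinors of $\ell_1$ and is thus proportional to $X^2$. This cancels the $X^2$ in $\omega_1^2$, and similarly for $\ell_3$. Since $(\ell_1+\ell_2)^2(\ell_2+\ell_3)^2=32AXY$, the product $AF$ is a polynomial in $X,Y$ at each order in spin. Its coefficients are Laurent polynomials in $e^{\rho_i}$. Terms odd under $(t_1,t_3)\to(-t_1,-t_3)$ integrate to zero and are dropped.

\emph{(ii) Soft $\ell_3$ or $\ell_1$.} Weinberg's theorem \cite{Weinberg} gives
\begin{equation}\label{soft}
F|_{Y=0}=w\,H_3(\phi_1),\qquad F|_{X=0}=w\,H_1(\phi_3),\qquad w=(\gamma^2-\tfrac12)A+2\gamma p^2+\frac{p^4}{A}.
\end{equation}
The $H_i$ are trigonometric polynomials given by the two-graviton cuts. At $\sin\phi=0$ they factorize into three-point amplitudes:
\begin{equation}\label{h}
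H_i\big|_{\sin\phi=0}=\frac h2,\qquad h=n_+n_-,\qquad n_\pm=\frac{\sum_{\rm helicities}\cA_3^{(1)}\cA_3^{(2)}}{2\pi Gm_1m_2}.
\end{equation}
Here $n_\pm$ is evaluated on a null momentum whose only component is $q^\pm$. Without spin, $h=4C^2$.

\emph{(iii) Soft $\ell_2$.} This requires $\omega_1,\omega_3\to0$ and $c\to0$. It occurs at the two \emph{corners} $\rho_1\simeq-\rho_3\to\pm\infty$, with $\alpha$ fixed and $x_1,x_3\to1$. By the soft theorem, $F$ tends there to $h$ times a spin-independent function.

\emph{(iv) Collinear $\ell_2$.} At a corner one may instead keep $x_1=x$ fixed, so that $x_3\to1$ and $\ell_2\parallel\ell_1$. Then $\cA_4^{(2)}$ stays bounded, for three reasons:
\begin{itemize}
\item its double pole in $\omega_1$ has a residue proportional to $\ell_1\cdot\ell_2$;
\item its simple pole is a Poisson bracket of three-point amplitudes, which vanishes linearly in the opening angle;
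\item the three-graviton vertex vanishes quadratically.
\end{itemize}
Hence $F$ has a finite limit $F_b(x,\alpha)$, rational in $e^\alpha$. Keeping $x_3=x$ fixed defines $F_c(x,\alpha)$ in the same way. Both are understood to be summed over the two corners.

\section{The 3PM generator to all orders in spin}\label{sec:master}

\subsection{Master formula}

Our main result is
\begin{equation}\label{master}
\boxed{\;I=\cJ+\cS+\cK+h\left(2p^3\eta+\frac{\gamma C}{3}\right),\;}
\end{equation}
to be inserted in \eqref{NI}. The first three terms are defined as follows.

\emph{Residue term.} Let $F_\times$ be the part of $F$ made of monomials that contain both $X$ and $Y$. Substitute \eqref{UV} and take the constant term in $U$:
\begin{equation}\label{J}
M=-\frac1{2\Delta}\CT_U\frac{F_\times}{XY},\qquad
\cJ=\sum_{\beta=\pm\eta}\Res\;\beta\,\big(\CT_{\alpha\to+\infty}+\CT_{\alpha\to-\infty}\big)M .
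\end{equation}
The last two constant terms refer to expansions in $e^{\mp\alpha}$ at fixed $\beta$. The residues reduce to
\begin{equation}
\cQ_n\equiv\sum_{\beta=\pm\eta}\Res\frac{\beta}{\Delta^n}=\frac{2}{(n-1)!}\,\partial_\gamma^{n-1}\frac{\eta}{p}.
\end{equation}

\emph{Soft term.}
\begin{equation}\label{S}
\cS=-\gamma\left(\gamma^2-\frac32\right)\int_0^{2\pi}\dd\phi\,\frac{H_1(\phi)+H_3(\phi)-h}{|\sin\phi|}.
\end{equation}

\emph{Collinear term.} Let $k_0(x)$ be the constant term of $F$ in $e^{\rho_1}$ and $e^{\rho_3}$ at fixed $x_1=x$, summed over the two points $\rho_1=\rho_3=\pm\infty$. At the corners, let $\CT_1$ and $\CT_3$ be the constant terms in $e^\alpha$ for $\omega_1\ll\omega_3$ and $\omega_3\ll\omega_1$, respectively. Then
\begin{align}
k(x)&=-\tfrac23k_0+\big(\CT_3+\tfrac13\CT_1\big)F_b+\big(\CT_1+\tfrac13\CT_3\big)F_c,\label{k}\\
\cK&=\int_0^1\dd x\left[\frac{k(x)-k(0)}{x}+\frac{k(x)-k(1)}{1-x}\right].
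\end{align}

Contact terms in the Compton amplitudes have no poles and so contribute only to $\cJ$ and $\cS$. The last two terms of \eqref{master} depend only on the linear multipoles.

\subsection{Derivation}

\emph{Step 1: reduction to $h=0$.} Let $F_0$ be the spinless integrand. By (ii) and (iii), $F-(h/4C^2)F_0$ vanishes in all three soft limits at the collinear points. (In $D$ dimensions one first averages over the transverse directions orthogonal to $q$.) Both sides of \eqref{master} are linear in $F$, and $I[F_0]$ is finite and known. It therefore suffices to show that $I=\cJ+\cS+\cK$ when $h=0$. The coefficient of $h$ is then read off from $F_0$, which we do in \S\ref{sec:zero}.

\emph{Step 2: the soft endpoints.} Write
\begin{equation}
F=x_1\,wH_3+x_3\,wH_1+\hat F .
\end{equation}
Since $h=0$, the $H_i$ are ${\cal O}(\sin^2\phi)$, and each of the first two terms has only one worldline pole. Their $y_1$ integrals have a $1/\epsilon$ pole, which multiplies an angular integral of order $\epsilon$. Appendix~\ref{app:soft} shows that the finite remainder is $\cS$. These two terms contribute neither to $\cJ$ nor to $\cK$.

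\emph{Step 3: the remainder.} The $y_1$ integral of $\hat F$ converges and has the form
\begin{equation}\label{f}
f=\int_0^\infty\frac{\dd y_1}{y_1}\,\hat F=-\hat M\log c+B,
\end{equation}
with $\hat M$ and $B$ rational in $t_1,t_3$. The coefficient $\hat M$ is the integral of $\hat F\,\dd\log y_1/(2\pi i)$ around a circle that separates $y_1=-c$ from $y_1=-1$. Using $\dd\log y_1=-\dd U/(2\Delta UXY)$, one finds $\hat M=M-F_{00}$, where $F_{00}$ is the constant monomial of $F$. The latter has no pole in $\Delta$.

Near a corner the circle can be placed at $|y_1|\sim|y_3|\sim\sqrt c$, where $\ell_2$ is soft. By (iii) and $h=0$,
\begin{equation}\label{decay}
\hat M\to0\qquad\text{as }\beta\to\pm\infty\text{ at fixed }\alpha .
\end{equation}
The logarithm therefore causes no divergence at the corners. Every other singularity is a product of finite parts in independent variables (Step 4 shows this for the corners). There are no poles in $\epsilon$, and we may set $D=4$.

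In Appendix~\ref{app:bulk} we integrate \eqref{f} over $t_1$ and then over $t_3$, with principal values. The result is
\begin{equation}\label{iter}
\cJ+\int_0^1\frac{\dd x}{x(1-x)}\Big[-k_0+\CT_3(F_b+F_c)\Big].
\end{equation}
The integral converges because $h=0$. Integrating in the opposite order replaces $\CT_3$ by $\CT_1$.

\emph{Step 4: the worldline prescription.} The two orders differ only at the corners, where the Feynman diagrams determine which one applies. No diagram contains both $1/\omega_1$ and $1/(\ell_1+\ell_2)^2$. Each term of $F_b$ is thus a product of a pole in $\omega_3$ and a pole in at most one of these two variables. Such a product is reproduced by integrating over $t_1$ first. For $F_c$ one must integrate over $t_3$ first. The principal-value part of \eqref{magnus} therefore replaces the bracket in \eqref{iter} by
\[
-k_0+\CT_3F_b+\CT_1F_c .
\]

The $\delta\delta$ term in \eqref{magnus} is one third of the double residue at $\omega_1=\omega_3=0$, taken away from the graviton poles. On $F_b$ this means taking $\omega_1\to0$ first, and on $F_c$ taking $\omega_3\to0$ first. It adds
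\[
\tfrac13\big(k_0+\CT_1F_b+\CT_3F_c\big).
\]
The sum is \eqref{k}, which completes the derivation.

\section{Scattering to 3PM: Kerr black holes}\label{sec:kerr}

\subsection{The integrand}

Let $\alpha_\pm=\sinh\frac{\alpha\pm\eta}2$ and $\beta_\pm=\sinh\frac{\beta\pm\eta}2$. When all three gravitons have the same helicity, the spinors of $\ell_2$ combine into $\langle1|\ell_2|3]^4\propto\alpha_+^4$. Reversing the helicity of $\ell_1$ reflects its spinor in $u_2$ and multiplies the spinless amplitude by $R_1^4$. Reversing that of $\ell_3$ gives $R_3^4$. Explicitly,
\begin{equation}
\begin{gathered}
\alpha_+R_1=\alpha_--2pX\beta_-,\qquad \alpha_+R_3=\alpha_-+2pY\beta_+,\\
\alpha_+R_1R_3=\sinh\tfrac{\alpha-3\eta}2-2pX\beta_++2pY\beta_- .
\end{gathered}
\end{equation}
The exponential Kerr amplitudes \cite{GOV,AHuH} then give
\begin{equation}\label{Fkerr}
\begin{aligned}
F={}&\frac{\alpha_+^4}{2A}\,e^{a\cdot q}\Big(1+R_1^4\,e^{-2a_1\cdot\ell_1-2a_2\cdot K_1}\Big)\Big(1+R_3^4\,e^{-2a_2\cdot\ell_3-2a_1\cdot K_3}\Big)\\
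&+(\eta\to-\eta,\ a_i\to-a_i).
\end{aligned}
\end{equation}
Here $a=a_1+a_2$, and spin products are Euclidean in the rest frame of the body. The vectors $K_i$ are the null spatial vectors built from the reflected spinors,
\begin{equation}
K_i^\pm=z^{\pm1}\ell_i^\pm/R_i,\qquad K_i^\parallel=\ell_i^\parallel/R_i .
\end{equation}
For aligned spins, $a\cdot\ell=a(\ell^+-\ell^-)$.

Equation \eqref{Fkerr} is local through fourth order in each spin. Beyond that, the terms with $R_i^4$ must be replaced by a local completion, e.g.~\cite{BCS,Cangemi,BHPT}. These completions differ by contact terms, and \eqref{master} applies to each of them.

\subsection{Zero spin}\label{sec:zero}

For $a_i=0$, the two constant terms in \eqref{J} add up to $-16p^4(\gamma^2+1)/\Delta+16\gamma p^6/\Delta^2$, apart from terms that do not contribute to $\cJ$. The $H_i$ are the even part of $1+(\gamma+p\cos\phi)^4$, and $k(x)$ is given in Appendix~\ref{app:data}. We find
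\begin{equation}
\begin{gathered}
\cJ=32\gamma p^4-32p^3(2\gamma^2+1)\eta,\qquad \cK=-\tfrac{176}3\gamma Cp^4,\\
\cS=\gamma(2\gamma^2-3)\left(24\gamma^2p^2+\tfrac{16}3p^4\right).
\end{gathered}
\end{equation}
The known 3PM deflection angle \cite{Bern,KLP} corresponds to
\begin{equation}
I=-\tfrac43\gamma(64\gamma^6-120\gamma^4+60\gamma^2-5)+\tfrac83\gamma p^4(14\gamma^2+25)+8p^3(4\gamma^4-12\gamma^2-3)\eta .
\end{equation}
The difference is
\[
I-\cJ-\cS-\cK=4C^2\left(2p^3\eta+\tfrac13\gamma C\right),
\]
which fixes the last term of \eqref{master}. The factor $h=4C^2$ was not imposed, so its appearance is a first check.

\subsection{Linear order in spin}

Nothing is now left to adjust. For aligned spins both $q^+$ and $q^-$ transform into $1/b^3$, so we may set them to one. The constant terms in \eqref{J} add up to
\[
8ap^3\left[\frac{\gamma(8+5p^2)}{\Delta}-\frac{p^2(13+5p^2)}{\Delta^2}+\frac{6\gamma p^4}{\Delta^3}\right],
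\]
again apart from terms that do not contribute. With $u=\cos\phi$, the sum $H_1+H_3$ is the even part of
\[
-2a(\gamma+pu)^3\big[u(\gamma+pu)+p+\gamma u\big].
\]
The terms linear in $a$ are then
\begin{equation}
\begin{aligned}
\cJ&=32ap^2\big[\gamma(8\gamma^2+7)\eta-p(7\gamma^2+4)\big], & h&=-16a\gamma pC,\\
\cS&=-\tfrac43a\gamma^2p\,(2\gamma^2-3)(50\gamma^2-29), &
\cK&=\tfrac43ap\big[2C^2-9C+25p^2C^2+88\gamma^2p^4\big].
\end{aligned}
\end{equation}
Inserting these in \eqref{master} and \eqref{NI} gives
\begin{equation}
\begin{aligned}
N=-\frac{G^3m_1^2m_2^2\,a}{b^3}\bigg[&\frac{20\gamma^2(16\gamma^4-20\gamma^2+5)}{3p^4}-\frac{4(44\gamma^4+100\gamma^2+41)}{3p^2}\\
&-\frac{16\gamma(\gamma^2-6)(2\gamma^2+1)}{p^3}\,\eta\bigg].
\end{aligned}
\end{equation}
This agrees exactly with the $m_1^2m_2^2$ part of the angle in Eq.~(17b) of Jakobsen and Mogull \cite{JM}, whose $s_+$ is $-a$. All four terms of \eqref{master} take part in the comparison.

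\subsection{Eighth order in spin}

The term $a_1^4a_2^4$ is the highest one that \eqref{Fkerr} determines without a choice of completion. We evaluate it for spins along the collision axis, where $a\cdot q=0$. The identity
\[
(X+YR_1)(Y+XR_3)=\frac{\alpha_-}{\alpha_+}\,(X^2+Y^2+2\gamma XY),
\]
together with $\alpha_+^4+\alpha_-^4=Aw$, reduces the integrand to
\begin{equation}\label{F44}
F=\frac{4^8a_1^4a_2^4}{(4!)^2}\,\frac w2\Big[X^8+Y^8+(X^2+Y^2+2\gamma XY)^4\Big].
\end{equation}
This vanishes at the collinear points, so $h=\cK=0$. Apart from the first factor in \eqref{F44}, we have $H_i=\sin^8\!\phi/256$ and hence $\cS=-\gamma(2\gamma^2-3)/140$. The residue term is worked out in Appendix~\ref{app:data}. The result is
\begin{equation}\label{N44}
N_{a_1^4a_2^4}=\frac{2^{14}\,G^3m_1^2m_2^2\,a_1^4a_2^4}{p^5\,b^{10}}\left[d_0\cQ_7+d_1\cQ_6+d_2\cQ_5+d_3\cQ_4+\frac{\gamma(2\gamma^2-3)}{70}\right],
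\end{equation}
with
\begin{equation}\label{d}
\begin{aligned}
d_0&=\tfrac1{16}\big(128\gamma^{10}-576\gamma^8+3552\gamma^6+7336\gamma^4+4386\gamma^2+189\big),\\
d_1&=\tfrac{\gamma}{8}\big(96\gamma^8-352\gamma^6+2152\gamma^4+3268\gamma^2+941\big),\\
d_2&=\tfrac12\big(16\gamma^8-48\gamma^6+196\gamma^4+157\gamma^2+15\big),\\
d_3&=\tfrac{\gamma}{8}\big(16\gamma^6-40\gamma^4+74\gamma^2+13\big).
\end{aligned}
\end{equation}

The low-velocity limit provides a check. The $p^{-5}$ term is governed by the Newtonian potential $-Gm_1m_2\,{\rm Re}\,[(\boldsymbol r+i\boldsymbol a)^2]^{-1/2}$, which separates in oblate spheroidal coordinates. For axial incidence, its $G^3$ radial action is proportional to the finite part of
\[
\int\frac{r^3\,\dd r}{(r^2+a^2)^{1/2}\,(r^2+a^2-b^2)^{5/2}} .
\]
Changing variable to $r^2+a^2$ shows that this is quadratic in $a$. The bracket in \eqref{N44} must therefore vanish at $\gamma=1$. There $\cQ_{n+1}=2(-1)^nn!/(2n+1)!!$, and indeed
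\[
10-\frac{370}{21}+\frac{128}{15}-\frac9{10}-\frac1{70}=0 .
\]

\section{Discussion \& Outlook}\label{sec:disc}

Equation \eqref{master} gives the conservative 1SF dynamics at 3PM order in terms of tree amplitudes, for any spins and spin-induced multipoles. For aligned spins it yields the corresponding part of the deflection angle at every order in spin. Combined with the test-body terms, this is the input from which the Boundary-to-Bound map \cite{B2B,LPY} reconstructs the center-of-mass momentum and the bound observables.

The result has three limitations. It does not include the test-body and radiation-reaction terms, for which we refer to \cite{BCPZ}. It takes one spin-independent function from the spinless calculation. Finally, beyond fourth order in either spin it expresses the Kerr dynamics in terms of a Compton amplitude that must be supplied by black-hole perturbation theory. For any such amplitude, the contact terms are included by evaluating \eqref{J} and \eqref{S} alone.

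\appendix

\section{Supplemental Material}\label{app:data}

\subsection{Collinear term for aligned Kerr black holes}

Write $\xi=e^\alpha$ and $\bar x=1-x$. As $\rho_1,\rho_3\to-\infty$, and up to terms that do not affect $k_0$,
\[
\frac{\alpha_+^4}{A}=\frac{1+(2\gamma-4z)\xi}{8z^2\xi},\qquad R_i=z\big[1+2p\,\xi(1-x_i)\big],\qquad x_3=\bar x\,(1+2\gamma\xi x).
\]
At the corner $\rho_1\to-\infty$, $\rho_3\to+\infty$ with $x_1=x$,
\[
\frac{\alpha_+^4}{A}=\frac{(z\xi-1)^3}{8z\xi(\xi-z)},\qquad R_1=\frac{\xi-z+(z^2-1)x\xi}{z\xi-1},\qquad R_3=\frac1z .
\]
The other points follow from $q^+\leftrightarrow q^-$, which leaves the replacement in \eqref{NI} invariant, and from $1\leftrightarrow2$.

Let $\lambda_i=a_iq^+$ and $\lambda=\lambda_1+\lambda_2$. Define
\[
n_x=z^{-2}e^{\lambda x}+z^2e^{-\lambda x},\qquad \tilde n_x=z^{-2}e^{\lambda x}-z^2e^{-\lambda x},
\]
and let $n_-$, $\tilde n_-$ be their values at $x=1$ with $q^+\to q^-$. Set
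\[
E=\frac{2\gamma\,n_xn_{\bar x}}{x\bar x}+4p\left(\frac{\tilde n_xn_{\bar x}}{x}+\frac{n_x\tilde n_{\bar x}}{\bar x}\right).
\]
Up to terms odd under $x\leftrightarrow\bar x$, which integrate to zero,
\begin{align}
\frac{k_0}{x\bar x}&=-\frac{n_-E}8+\frac{\lambda n_x}4\Big[n_-(p\,n_{\bar x}+\gamma\tilde n_{\bar x})+\tilde n_-(p\,\tilde n_{\bar x}+\gamma n_{\bar x})\Big],\\
\frac{\CT_1F_b+\CT_3F_c}{x\bar x}&=\frac{n_-}4\Big[-E+p\lambda\,(n_xn_{\bar x}-\tilde n_x\tilde n_{\bar x})\Big].
\end{align}
For a local amplitude, $(\CT_3-\CT_1)F_b$ is the sum of the residues of $F_b/\xi$ at $\xi=z^{\pm1}$:
\begin{equation}
\begin{aligned}
(\CT_3-\CT_1)F_b=p^3n_-\Big\{&z^{-2}e^{\lambda}\Big[1+x^4z^4e^{-2\lambda_1x-2\lambda_2}-\bar x^4e^{-2\lambda_1x}\Big]\\
&-(z\to z^{-1},\ \lambda_i\to-\lambda_i)\Big\}.
\end{aligned}
\end{equation}
Exchanging $\lambda_1\leftrightarrow\lambda_2$ gives $(\CT_1-\CT_3)F_c$. These expressions determine $\cK$ to all orders in both spins, for every local completion.

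\subsection{Residue term at eighth order}

Define
\[
\Delta^6\,\CT_U\frac{(X^2+Y^2+2\gamma XY)^4-X^8-Y^8}{XY}=\sum_{k=0}^3A^kP_k .
\]
Use \eqref{UV} together with $2s_1s_3=A-\Delta$ and $s_1^2+s_3^2=(A+\gamma)(\Delta+\gamma)-1$. With $g=\gamma^2$, one finds
\begin{align*}
P_3&=240g^2+180g+9+\gamma(288g+108)\Delta+(96g+12)\Delta^2+8\gamma\Delta^3,\\
P_2&=\gamma p^2(288g+108)+\big(328g^2-212g-\tfrac{67}2\big)\Delta+\gamma(112g-52)\Delta^2+(12g-2)\Delta^3,\\
P_1&=p^4(96g+12)+\gamma p^2(112g-52)\Delta+(48g^2-44g+5)\Delta^2+\gamma(8g-4)\Delta^3,\\
P_0&=8\gamma p^6+p^4(12g-2)\Delta+\gamma p^2(8g-4)\Delta^2+\big(2g^2-2g+\tfrac14\big)\Delta^3 .
\end{align*}
The constant terms of $A^kw$ in $e^\alpha$ are
\[
w_0=\gamma\big(g-\tfrac32\big),\qquad w_1=\tfrac34,\qquad w_2=-\tfrac54\gamma,\qquad w_3=\tfrac1{16}(30g+5).
\]
Then $\sum_kw_kP_k=\sum_ld_l\Delta^l$, with the $d_l$ of \eqref{d}. Apart from the first factor in \eqref{F44}, $\cJ=-\frac12\sum_ld_l\cQ_{7-l}$. Finally, $(q^+q^-)^4\to(4!)^2/b^{10}$ gives \eqref{N44}.

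\section{Two-loop Integration}

\subsection{Soft endpoints}\label{app:soft}

For the term $x_1wH_3$, the $y_1$ integral is $-c^{2\epsilon}/(2\epsilon)+{\cal O}(\epsilon)$. It multiplies $H_3(\phi_1)$ and
\begin{equation}\label{three}
\frac{w}{\sin\phi_1\sin\phi_3}=-\frac{p^4}{2c}+\frac{2\gamma p^2}{\sin\phi_1\sin\phi_3}-\frac{(2\gamma^2-1)\,c}{\sin^2\phi_1\sin^2\phi_3}.
\end{equation}
We integrate over the direction of $\ell_3$ for $\gamma=\cos\vartheta<1$. The potential region is the part analytic at $\gamma=1$. After a rotation, $c=\frac12(1+r\cos\theta)$ with $r^2=1+p^2\sin^2\phi_1$.

For the first term of \eqref{three}, $\int\dd\Omega_3\,c^{-1+2\epsilon}$ is proportional to $(1-r^2)^{-1/2+\epsilon}$. It has no analytic part.

For the second term, the $1/\epsilon$ pole vanishes by symmetry. The Fourier series of $\log c$ gives
\begin{equation}
{\rm PV}\!\int\frac{\dd\phi_3\,\log c}{\sin\phi_3}={\rm sgn}(\sin\phi_1)\,(\pi^2-2\pi\vartheta),
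\end{equation}
whose analytic part is $\pi^2\,{\rm sgn}(\sin\phi_1)$.

For the third term, the pole contributes
\[
-\frac1{4\epsilon}\int\frac{\dd\phi_3\,|\cos\phi_3|^{-2\epsilon}}{\sin^2\phi_3}\;\to\;-\pi .
\]
Integration by parts gives
\[
-\int\frac{\dd\phi_3\,c\log c}{\sin^2\phi_3}=-\frac12\int\frac{\dd\phi_3}{\sin\phi_3}\Big[(\cos\phi_1+\cos\phi_3)\,\partial_{\phi_3}\log c+\gamma\sin\phi_1\log c\Big].
\]
The first integrand on the right is rational in $e^{i\phi_3}$. The analytic part of its integral is $2\pi$ times its value at $e^{i\phi_3}=0$ or $\infty$, and that value is $-1$. The resulting $+\pi$ cancels the pole contribution and leaves $-\frac12\pi^2\gamma|\sin\phi_1|$.

Altogether, \eqref{three} integrates to $-\pi^2\gamma(\gamma^2-\frac32)/|\sin\phi_1|$. This is the kernel in \eqref{S}.

\subsection{The remaining integral}\label{app:bulk}

We show that integrating \eqref{f} first over $t_1$ and then over $t_3$ gives
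\begin{equation}\label{lemma}
\frac1{\pi^2}\int\dd\rho_3\int\dd\rho_1\,f=\cJ-\sum_{\sigma_1,\sigma_3=\pm}\sigma_1\sigma_3\,\CT_{\rho_1\to\sigma_1\infty}\CT_{\rho_3\to\sigma_3\infty}f .
\end{equation}
This is \eqref{iter}. At the two points with $\sigma_1=\sigma_3$, the constant terms give the integral of $k_0$. At the corners, the $y_1$ integral splits into the two collinear ranges described by $F_b$ and $F_c$, since the soft range between them vanishes for $h=0$.

Dividing by $A$ and using \eqref{decay}, we can write
\begin{equation}
\hat M=\sum_{j\neq0}e^{j\alpha}g_j(\beta)+M_0,\qquad M_0=g_0(\beta)+\frac{g'(\beta)+g''(\beta)\sinh\alpha}{A}.
\end{equation}
Each coefficient $g_j,g',g''$ is rational in $e^\beta$, has poles only at $\Delta=0$, and vanishes as $\beta\to\pm\infty$. By linearity we may take them to be real.

\emph{The term $M_0$.} The real $(t_1,t_3)$ plane consists of two components, each with measure $\dd\alpha\,\dd\beta$:
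\begin{itemize}
\item $\alpha\in\mathbb R+i\pi$ and $\beta\in\mathbb R$, with weight $+1$;
\item $\alpha\in\mathbb R$ and $\beta\in\mathbb R+i\pi$, with weight $-1$.
\end{itemize}
The finite part is the real part of the integral along a contour just above the real axis, with $\log c$ continued as $\log(-c)$ on the second component. Shift $\beta$ by $i\pi$ on the first component, and $\alpha$ by $i\pi$ on the second. Both arrive at the same contour, where their real parts cancel.

What remains are the vertical segments at $\alpha\to\pm\infty$ on the second component, where $\log(-c)\to\mp i\pi$. They give
\[
-\pi^2\int_{\mathbb R+i\pi}\dd\beta\,\big(M_0|_{\alpha=+\infty}+M_0|_{\alpha=-\infty}\big)=-2\pi^2\int_{\mathbb R+i\pi}\dd\beta\,g_0=\pi^2\cJ .
\]
The last step is the residue theorem for $\beta g_0$ on the strip $|{\rm Im}\,\beta|<\pi$. Since $M_0\log c$ vanishes at all four collinear points, it has no constant terms there. Thus \eqref{lemma} holds for this piece.

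\emph{The terms with $j\neq0$.} Write
\[
e^{j\alpha}g_j\log c=\frac1j\,\partial_\alpha\big(e^{j\alpha}g_j\log c\big)-\frac1j\,e^{j\alpha}g_j\,\partial_\alpha\log c .
\]
The total derivative could contribute to either side of \eqref{lemma} only through the logarithm at the corners, and there $g_j$ vanishes. The last term is rational, and we absorb it into $B$.

\emph{The rational part.} Apart from real poles, $B$ is singular only at $t_1=\pm i$ and $t_3=\pm i$. Near $(t_1,t_3)=(i,-i)$, each of its terms is singular in at most one of the two variables. Indeed, the rational part of $\int\dd\log y_1\,X^jY^k$ is $s_1^{-j}s_3^{-k}\,{\cal O}(c^{-\min(j,k)})$ at large $c=A/(2s_1s_3)$.

Principal-value integration over $t_1$ gives $i\pi(\Res_{t_1=i}-\Res_{t_1=-i})$ of $B\,\dd\rho_1$. As a function of $t_3$, the first residue has its complex poles in the upper half-plane, and the second has them in the lower half-plane. The $t_3$ integral can then be written in terms of the residues at $t_3=0$ and $\infty$:
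\[
\int\dd\rho_3\int\dd\rho_1\,B=(i\pi)^2\sum_{\sigma_3}\sigma_3\Big(\Res_{t_1=i}+\Res_{t_1=-i}\Big)\CT_{\rho_3\to\sigma_3\infty}B\,\dd\rho_1 .
\]
After the constant term in $\rho_3$ is taken, the only poles in $t_1$ are at $\pm i$, $0$ and $\infty$. The two residues therefore add up to $\sum_{\sigma_1}\sigma_1\CT_{\rho_1\to\sigma_1\infty}$, which proves \eqref{lemma}.

\end{document}
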